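# Rigidity of the conditional von Neumann entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hansen proved that the von Neumann entropy is the only entropy of the form $-\operatorname{Tr}f(\rho)$ whose conditional entropy is concave in all dimensions. We show that no formula need be assumed. Any continuous function of the spectra of a bipartite state and its marginals that obeys data processing on $B$ is, for fixed $\rho_A$, a monotone function of $S(A|B)$. We also classify the discontinuous solutions that depend only on the spectra of $\rho_{AB}$ and $\rho_B$. For differences $F(\rho_{AB})-F(\rho_B)$ we prove rigidity on a single finite system, with no regularity assumption, and a dimension-free stability theorem with optimal constant. In Hansen's setting we determine exactly which dimensions force uniqueness.

## 1. Known and new results

All Hilbert spaces are finite dimensional, and logarithms are to base 2. The *spectrum* of a positive operator is its multiset of nonzero eigenvalues. The *two spectra* of $\rho=\rho_{AB}$ are those of $\rho$ and $\rho_B$. Put $S(\rho)=-\operatorname{Tr}\rho\log\rho$ and $S(A|B)_\rho=S(\rho)-S(\rho_B)$.

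For a channel $\Phi$ from $B$ to any system $B'$, we write $\Phi\rho$ for $(\mathrm{id}_A\otimes\Phi)(\rho)$. A function $C$ obeys *data processing* if $C(\Phi\rho)\ge C(\rho)$ for all such $\Phi$ and $\rho$. By Lieb and Ruskai [1], $S(A|B)$ is concave on positive operators and obeys data processing.

### Previous results

Hansen [2] proved the following. Let $f:(0,\infty)\to\mathbb R$ be convex, and suppose that
$$G_f(\rho)=\operatorname{Tr}f(\rho)-\operatorname{Tr}f(\rho_B)$$
is convex on the positive definite operators of *every* bipartite system. Then $f(t)=t\log t$ up to normalisation.

The strongest related results that I know of are these.

- Aczél, Forte and Ng [3] and Ochs [4] characterise entropy without a trace form, assuming additivity and subadditivity.
- Jiao et al. [5] show that on three or more letters, relative entropy is, up to scale, the only Bregman divergence satisfying sufficiency. Harremoës [6] treats quantum state spaces. Both find that rank two is exceptional.
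- Boes, Ng and Wilming [7] characterise $S$ by continuity and a local monotonicity axiom imposed in all dimensions.
- Rubboli, Haapasalo and Tomamichel [8] classify the *additive* classical conditional entropies.
- Zhang, Zhang and Ma [9] show that $S$ is the only strongly subadditive member of the Nichols–Wootters family.

### New results

The main results are Theorems 3 and 5, which assume neither additivity nor an underlying entropy of single systems. We state the results by removing Hansen's hypotheses one at a time.

**Theorem 1 (exact dimensions).** *Fix one system with $\dim A\ge2$ and $\dim B=d$. Let $f:(0,\infty)\to\mathbb R$ be continuous.*

*(a) If $d\ge2$, then $G_f$ is convex on positive definite operators if and only if $f(t)=at\log t+bt+c$ with $a\ge0$.*

*(b) If $d\ge3$, then $G_f$ is convex on positive definite states if and only if $f$ has this form on $(0,1)$.*

*(c) Both thresholds are sharp. For $f(t)=-t^\gamma$ with $0<\gamma<1$, the function $G_f$ is convex on all positive operators if $d=1$, and on all states if $d=2$.*

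Convex functions on $(0,\infty)$ are continuous, so (a) contains Hansen's theorem and shows that two qubits suffice.

Next we drop the trace form. Let $F$ be an **arbitrary** real function of the spectrum of a state, and put $F(A|B)_\rho=F(\rho)-F(\rho_B)$. Consider the condition
$$F(A|B)_{(\rho+U\rho U)/2}\ \ge\ F(A|B)_\rho\quad\text{for all self-adjoint unitaries $U$ on $B$.}\tag{M}$$
It says that a yes/no projective measurement of $B$ cannot reduce the uncertainty about $A$. It follows from concavity of $F(A|B)$, and even from midpoint quasi-concavity. By Stinespring's theorem it also follows from strong subadditivity of $F$.

**Theorem 2 (arbitrary entropies).** *Suppose that, on the states of the single system $A\otimes B=\mathbb C^2\otimes\mathbb C^d$, either*

*(i) $d\ge3$ and $F(A|B)$ is concave, or*

*(ii) $d\ge5$ and (M) holds.*

*Then there are $a\ge0$ and $b$ such that $F=aS+b$ on all states of rank at most $d$.*

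The rank bound is optimal. Indeed, the sum of all eigenvalues except the $d$ largest is concave and vanishes on $\rho_B$, so it may be added to $F$. Part (i) fails for $d=2$ by Theorem 1(c). I do not know whether 5 is optimal in (ii).

If (M) holds for all $d$, then $F=aS+b$ everywhere. Under strong subadditivity, or concavity and smoothness, this conclusion in all dimensions can also be deduced from [3–6]. What is new in Theorem 2 is the single system and the weaker hypothesis (M).

Now we drop the difference form as well.

**Theorem 3 (arbitrary conditional entropies).** *Fix a state $\omega$ on $A$. Let $C$ be a real function on the states $\rho_{AB}$ with $\rho_A=\omega$, where $B$ is arbitrary. Suppose that $C$ depends only on the two spectra and is continuous for each fixed $B$. The following are equivalent.*

*(a) $C$ obeys data processing.*

*(b) $C$ is quasi-concave for each $B$, and is unchanged when a maximally mixed qubit is adjoined to $B$.*

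*(c) $C=\phi(S(A|B))$ for a continuous nondecreasing $\phi$ on $[-S(\omega),S(\omega)]$.*

*In that case $C$ is concave if and only if $\phi$ is concave.*

**Corollary 4.** *Let $M$ be a function on all bipartite states that depends only on the spectra of $\rho_A$, $\rho_B$ and $\rho_{AB}$, and is continuous in each dimension. If $M$ does not increase under local channels on either side, then $M$ is a nondecreasing function of the mutual information $I(A:B)$.*

If $A$ may vary, continuity can be dropped too. One further invariant appears, of the type of Dehn's invariant for polyhedra. If $(p_i)$ and $(q_j)$ are the two spectra of $\rho$, put
$$\delta(A|B)_\rho=\sum_i p_i\otimes\log p_i-\sum_j q_j\otimes\log q_j\ \in\ \mathbb R\otimes_{\mathbb Q}\mathbb R .$$

**Theorem 5 (complete classification).** *Let $C$ be any real function on all bipartite states that depends only on the two spectra. Then $C$ obeys data processing if and only if $C(\rho)\le C(\sigma)$ whenever*
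$$S(A|B)_\rho<S(A|B)_\sigma\qquad\text{or}\qquad\delta(A|B)_\rho=\delta(A|B)_\sigma.\tag{1}$$
*In particular, such a $C$ is a nondecreasing function of $S(A|B)$ outside countably many level sets of $S(A|B)$.*

**Theorem 6 (optimal stability).** *Let $F$ be an arbitrary real function of the spectrum, and let $\varepsilon\ge0$. Suppose that for all finite mixtures of states, on all bipartite systems,*
$$F(A|B)_{\sum_i t_i\rho_i}\ \ge\ \min_i F(A|B)_{\rho_i}-\varepsilon .$$
*Then there are $a\ge0$ and $b$ with $|F-aS-b|\le\varepsilon/2$ in all dimensions. The constant $1/2$ is optimal.*

## 2. Proofs of Theorems 1 and 2

We use pairs of operators whose two spectra are interchanged. Such pairs also appear in [9].

Let $|0\rangle,|1\rangle$ be orthonormal in $A$, and let $e_1,\dots,e_d$ be an orthonormal basis of $B$. Write $P_v$ for the projection onto a unit vector $v$. For a probability vector $x=(x_1,x_2)$ put
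$$\tau_x=x_1P_{|0\rangle}+x_2P_{|1\rangle},\qquad \psi_x=\sqrt{x_1}\,|0\rangle\otimes e_1+\sqrt{x_2}\,|1\rangle\otimes e_2 .$$
For $t\ge0$, and $R\ge0$ supported on $\operatorname{span}(e_3,\dots,e_d)$ with spectrum $r$, define
$$\rho_+(t,R)=t\,\tau_x\otimes P_{e_1}+P_{|0\rangle}\otimes R,\qquad \rho_-(t,R)=t\,P_{\psi_x}+P_{|0\rangle}\otimes R .$$
Both are linear in $(t,R)$. The operator $\rho_+$ has spectrum $(tx,r)=(tx_1,tx_2,r)$, and its $B$-marginal has spectrum $(t,r)$. For $\rho_-$ these two spectra are interchanged.

### Proof of Theorem 1(a) and (b)

Sufficiency follows from [1]. For necessity, take $T=(0,\infty)$ and $R=0$ in case (a). Take $T=(0,1)$ and $R=(1-t)P_{e_3}$ in case (b).

Fix $x$ with $x_1,x_2>0$, and let $\pi$ be the maximally mixed state of $AB$. For $0<\eta<1$, the functions
$$t\mapsto G_f\big((1-\eta)\rho_\pm(t,R)+\eta\pi\big)$$
are convex on $T$. The kernels of $\rho_\pm$ and of its marginal contribute terms independent of $t$. Subtract these terms and let $\eta\to0$. It follows that both functions $\pm\big(f(x_1t)+f(x_2t)-f(t)\big)$ are convex. Hence
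$$t\mapsto f(x_1t)+f(x_2t)-f(t)\quad\text{is affine on }T.\tag{2}$$

Let $\varphi$ be a smooth probability density with compact support in $(0,1)$. The function $g(t)=\int\varphi(s)f(st)\,ds$ is smooth and also satisfies (2). Differentiating twice shows that $k(t)=t^2g''(t)$ satisfies $k(x_1t)+k(x_2t)=k(t)$. Being continuous and additive on $T$, the function $k$ is linear. So $g|_T$ lies in the span of $t\log t$, $t$ and $1$.

This finite-dimensional space is closed under pointwise limits. Letting $\varphi$ concentrate at 1 gives $f(t)=at\log t+bt+c$ on $T$. On positive definite product states, $G_f=-aS(\rho_A)+\text{const}$, so $a\ge0$. ∎

### Proof of Theorem 1(c)

We derive an integral formula modelled on Frenkel's formula for relative entropy [10]. For Hermitian $X$, let $X_-\ge0$ be its negative part and $n_-(X)$ its number of negative eigenvalues.

Let $P>0$, let $h$ be Hermitian, and let $\lambda_i$ be the eigenvalues of $P^{-1/2}hP^{-1/2}$. By Sylvester's law of inertia, $n_-(P+th)=\#\{i:1+t\lambda_i<0\}$. Therefore
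$$-\frac{d^2}{dy^2}\Big|_{y=0}\log\det(P+yh)=\frac1{\ln2}\sum_i\lambda_i^2=\frac2{\ln2}\int_{\mathbb R}n_-(P+th)\frac{dt}{|t|^3}.$$

Put $P=\rho+s\mathbf 1$ with $\rho>0$, and integrate against $s^{\gamma-1}ds$ on $(0,\infty)$. We use two elementary facts:

- $\int_0^\infty\log(1+z/s)\,s^{\gamma-1}ds$ is a positive constant times $z^\gamma$;
- $\int_0^\infty n_-(X+s\mathbf 1)\,s^{\gamma-1}ds=\gamma^{-1}\operatorname{Tr}X_-^\gamma$.

Differentiation under the integral is allowed because the first two $y$-derivatives are $O((1+s)^{-1})$, uniformly near $y=0$. With Tonelli's theorem we obtain, for a constant $\kappa_\gamma>0$ independent of the dimension,
$$-\frac{d^2}{dy^2}\Big|_{y=0}\operatorname{Tr}(\rho+yh)^\gamma=\kappa_\gamma\int_{\mathbb R}\operatorname{Tr}(\rho+th)_-^\gamma\,\frac{dt}{|t|^3}.\tag{3}$$

Let $X=\rho+th$. If $d=2$, assume $\operatorname{Tr}\rho=1$ and $\operatorname{Tr}h=0$. Then for $d=1$ and for $d=2$, the matrix $X_B$ has at most one negative eigenvalue. Hence
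$$\operatorname{Tr}(X_B)_-^\gamma=\big(\operatorname{Tr}(X_B)_-\big)^\gamma\le(\operatorname{Tr}X_-)^\gamma\le\operatorname{Tr}X_-^\gamma .$$
Applying (3) to $(\rho,h)$ and to $(\rho_B,h_B)$ shows that $G_f$ has nonnegative second derivative in the direction $h$. Convexity extends to singular operators by continuity. ∎

### Proof of Theorem 2

Subtract a constant so that $F$ vanishes on pure states. Put $k(u)=F(u,1-u)$. We show in both cases that $k$ is measurable and that
$$F(tx,r)=F(t,r)+tF(x)\tag{4}$$
whenever $x$ is binary and $r$ has at most $d-2$ entries, with sum $1-t$.

This suffices. Expanding $F(u,v,1-u-v)$ by (4) in two ways gives
$$k(u)+(1-u)\,k\Big(\frac v{1-u}\Big)=k(v)+(1-v)\,k\Big(\frac u{1-v}\Big)\qquad(u,v\in[0,1),\ u+v\le1).$$
By Lee's theorem [11], a measurable solution with $k(0)=k(1)=0$ is a constant $a$ times the binary entropy. We will see that $k\ge0$, so $a\ge0$. Induction on the rank, using (4), gives $F=aS$ up to rank $d$.

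Fix $x$. For $\operatorname{Tr}R=1-t$, put $D(t,R)=F(tx,r)-F(t,r)$. Then
$$F(A|B)_{\rho_\pm(t,R)}=\pm D(t,R).$$

**Case (i).** Both $D$ and $-D$ are concave, so $D$ is affine. Since $D(1,0)=F(x)$ and $D(0,R)=0$, we get (4). Also $k$ is concave and nonnegative, because $F(A|B)=F(x)$ on $\tau_x\otimes P_{e_1}$.

**Case (ii).** Call $X\mapsto(X+UXU)/2$ the pinching by $U$. Let $v$ be a unit vector in a two-dimensional subspace, and let $y\in[0,1]$. Write $v=\sqrt y\,v_1+\sqrt{1-y}\,v_2$ with $v_1,v_2$ an orthonormal basis of that subspace. Pinching by $\mathbf 1-2P_{v_2}$ turns $P_v$ into an operator with spectrum $(y,1-y)$.

*Step 1: $D(t,R)$ does not depend on $R$.* If $\operatorname{rank}R<d-2$, such a pinching inside $\operatorname{span}(e_3,\dots,e_d)$ splits any chosen eigenvalue of $R$ in any chosen ratio. It maps $\rho_\pm(t,R)$ to $\rho_\pm(t,R')$. Applying (M) for both signs gives $D(t,R')=D(t,R)$. Every admissible $r$ arises from $(1-t)$ by such splittings. So we may write $D(t,R)=\Delta(t)$.

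*Step 2: $\Delta$ is additive.* Let $s,t>0$ with $w=1-s-t\ge0$, and consider $\rho_\pm(s+t,wP_{e_5})$. Identify $\operatorname{span}(e_1,\dots,e_4)$ with $\mathbb C^2\otimes\mathbb C^2$ so that $\operatorname{span}(e_1,e_2)=\mathbb C^2\otimes v$. Pinch the second factor so that $P_v$ acquires spectrum $(s,t)/(s+t)$, with $U$ equal to the identity on $e_5,\dots,e_d$. Applying (M) for both signs gives
$$\begin{aligned}\Delta(s+t)&=F(sx,tx,w)-F(s,t,w)\\&=\big(F(sx,tx,w)-F(s,tx,w)\big)+\big(F(s,tx,w)-F(s,t,w)\big)\\&=\Delta(s)+\Delta(t).\end{aligned}$$
The last equality uses Step 1 and $d-2\ge3$.

*Step 3: $\Delta$ is linear.* Pinching $\rho_-(t,R)$ by $\mathbf 1-2P_{e_2}$ makes its two spectra equal. So (M) gives $\Delta(t)\ge0$. A nonnegative additive function on $[0,1]$ is linear, and thus $\Delta(t)=t\Delta(1)=tF(x)$. This proves (4) and $k\ge0$.

*Step 4: $k$ is measurable.* Apply (M) to $\frac12\tau_x\otimes P_{e_1}+\frac12\tau_{x'}\otimes P_{e_2}$, with $U$ exchanging $e_1$ and $e_2$. By (4), this gives
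$$F\Big(\frac{x+x'}2\Big)\ge\frac{F(x)+F(x')}2 .$$
A midpoint concave function that is bounded below is continuous in the interior of its domain (Bernstein–Doetsch). ∎

## 3. The cone of formal entropy gains

Theorems 3 and 5 rest on a description of the changes in spectra that channels can produce.

Let $\mathcal Z$ be the free abelian group on symbols $[t]$, $t>0$, and put $[0]=0$. It is a commutative ring with $[s][t]=[st]$. Define additive maps by
$$\mu([t])=t,\qquad H([t])=-t\log t,\qquad\delta([t])=t\otimes\log t .$$
The map $\mu:\mathcal Z\to\mathbb R$ is a surjective ring homomorphism. Let $J$ be its kernel. As a group, $J$ is generated by the brackets
$$\langle a,b\rangle=[a]+[b]-[a+b]\qquad(a,b\ge0),$$
because modulo these any sum $\sum_i[t_i]$ equals $[\sum_it_i]$.

For a positive operator $X$ with spectrum $(\lambda_i)$, put $[X]=\sum_i[\lambda_i]$. For a positive bipartite operator $\rho$, not necessarily normalised, put
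$$\chi(\rho)=[\rho]-[\rho_B]\in J .$$
Then $H(\chi(\rho))=S(A|B)_\rho$ and $\delta(\chi(\rho))=\delta(A|B)_\rho$.

For $\rho$ on $A\otimes B$ and $\sigma$ on $A\otimes B'$, the direct sum $\rho\oplus\sigma$ acts on $A\otimes(B\oplus B')$. If the first factors differ, we first embed them in a common space. We have $\chi(\rho\oplus\sigma)=\chi(\rho)+\chi(\sigma)$, and channels can be applied block by block. Hence the set
$$K=\{\chi(\Phi\xi)-\chi(\xi):\ \xi\ge0\text{ on some }\mathbb C^2\otimes B,\ \Phi\text{ a channel on }B\}\subset J$$
contains 0 and is closed under addition and under multiplication by each $[s]$.

**Proposition 7.**

*(a) $J^2\subset K$.*

*(b) If $z\in J$ and $H(z)>0$, then $z\in K$.*

*(c) $J\cap\ker\delta=J^2$.*

Part (c) is essentially a theorem of Cathelineau on the infinitesimal dilogarithm [12]; see [13] for its relation to entropy. We include a proof.

*Proof.* (a) Let $E(a,b)=\operatorname{diag}(a,b)$ on $\mathbb C^2\otimes\mathbb C$, so that $\chi(E(a,b))=\langle a,b\rangle$. Channels take $(s+t)E(a,b)$ to $sE(a,b)\oplus tE(a,b)$ and back. Thus $\pm\langle s,t\rangle\langle a,b\rangle\in K$. These products generate $J^2$ as a group.

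(b) The quotient $V=J/J^2$ is a vector space over $\mathcal Z/J=\mathbb R$, in which $s>0$ acts as $[s]$. The image of $K$ is a convex cone, and it defines a preorder $\le$ on $V$. By (a), an element of $J$ lies in $K$ exactly when its class is $\ge0$. We now run Shannon's uniqueness argument inside $V$.

Discarding the conditioning system of $E(a,b)\oplus E(a',b')$ gives
$$\langle a+a',b+b'\rangle\ge\langle a,b\rangle+\langle a',b'\rangle.\tag{5}$$
Since $\langle a,0\rangle=\langle0,b\rangle=0$, brackets are nonnegative, and hence nondecreasing in each argument. They are also symmetric and homogeneous. So (5) gives, for $0\le\theta\le1$,
$$\langle\theta a+(1-\theta)b,\ \theta b+(1-\theta)a\rangle\ge\langle a,b\rangle .$$
Thus moving two entries of a probability vector $p$ towards each other, with their sum fixed, does not decrease $\sum_i[p_i]-[1]$.

Put $\ell(n)=n[1/n]-[1]$ and $u=\ell(2)\ge0$. Starting from $(1/n,\dots,1/n,0)$, transfer $1/(n(n+1))$ from each of the first $n$ entries to the last. This shows $\ell(n)\le\ell(n+1)$.

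In $\mathcal Z$ we have $\ell(mn)=\ell(m)+m[1/m]\,\ell(n)$, so in $V$ we have $\ell(mn)=\ell(m)+\ell(n)$. Consequently
$$2^j\le n^m<2^{j+1}\quad\Longrightarrow\quad ju\le m\,\ell(n)\le(j+1)u .\tag{6}$$

Write $v\approx v'$ if $-\eta u\le v-v'\le\eta u$ for every $\eta>0$. This relation respects linear combinations. By (6), $\ell(n)\approx(\log n)u$. For positive integers $a,b$ we therefore have
$$\langle a,b\rangle=[a+b]\,\ell(a+b)-[a]\,\ell(a)-[b]\,\ell(b)\ \approx\ H(\langle a,b\rangle)\,u .$$
The relation $\langle a,b\rangle\approx H(\langle a,b\rangle)u$ extends to positive rationals by homogeneity. It extends to positive reals by approximating from above and below, since brackets are monotone and $H(\langle a,b\rangle)$ is continuous.

So $z\approx H(z)u$ for every $z\in J$. If $H(z)>0$, then $z\ge\frac12H(z)u\ge0$.

(c) Let real scalars act on the first factor of $\mathbb R\otimes_{\mathbb Q}\mathbb R$. Then $\delta(zz')=\mu(z)\delta(z')+\mu(z')\delta(z)$, so $\delta(J^2)=0$.

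For the converse, note that every element of $\mathcal Z/J^2$ outside the square-zero ideal $V$ is invertible. So $\mathcal Z/J^2$ is a $\mathbb Q$-algebra. A field extension in characteristic zero is formally smooth, meaning that algebra homomorphisms from it lift through square-zero ideals [14, Theorem 26.9]. Hence there is a ring homomorphism $\iota:\mathbb R\to\mathcal Z/J^2$ with $\mu\circ\iota=\mathrm{id}$.

Write $[t]=\iota(t)(1+L(t))$ with $L(t)\in V$. Since $V^2=0$, we have $L(st)=L(s)+L(t)$. So $\Lambda(s\otimes\log t)=\iota(s)L(t)$ defines an additive map on $\mathbb R\otimes_{\mathbb Q}\mathbb R$. Every $z\in\mathcal Z$ satisfies
$$z=\iota(\mu(z))+\Lambda(\delta(z))\quad\text{in }\mathcal Z/J^2 .$$
If $\mu(z)=0$ and $\delta(z)=0$, it follows that $z\in J^2$. ∎

## 4. Proofs of the main results

A *move* on positive bipartite operators is one of the following:

- applying a channel to the conditioning system;
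- replacing an operator by another with the same two spectra.

Write $\rho\preceq\sigma$ if finitely many moves lead from $\rho$ to $\sigma$, and $\rho\sim\sigma$ if this holds in both directions. Moves preserve the trace. The relation $\preceq$ is preserved by positive scaling and by adding a direct summand. A function of the two spectra that obeys data processing does not decrease under moves between states.

**Lemma 8.** *Let $\rho,\sigma$ be states on $AB$ and $AB'$, with $\dim A\ge2$ and $\chi(\sigma)-\chi(\rho)\in K$. There is an operator $\zeta\ge0$ on some $AB''$ such that*
$$n\rho\oplus\zeta\ \preceq\ n\sigma\oplus\zeta\qquad\text{for all integers }n\ge1 .$$
*If $\rho_A=\sigma_A$, all the moves can be chosen to preserve the $A$-marginal.*

*Proof.* Write $\chi(\sigma)-\chi(\rho)=\chi(\Phi\xi)-\chi(\xi)$, with $\mathbb C^2$ embedded in $A$. The operators $\alpha=\rho\oplus\Phi\xi$ and $\beta=\sigma\oplus\xi$ have equal traces, and $\chi(\alpha)=\chi(\beta)$. Put
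$$\hat\alpha=P_{|0\rangle}\otimes\alpha_B,\qquad\hat\beta=P_{|0\rangle}\otimes\beta_B,\qquad\zeta=\xi\oplus\hat\alpha,$$
where the subscript $B$ denotes the marginal on the whole conditioning system.

Apply $\Phi$ to $\xi$, and a replacement channel to $\hat\alpha$. This takes $\rho\oplus\zeta$ to $\alpha\oplus\hat\beta$. Since $[\alpha]+[\beta_B]=[\beta]+[\alpha_B]$, the result has the same two spectra as $\beta\oplus\hat\alpha=\sigma\oplus\zeta$. If $\rho_A=\sigma_A$, it also has the same $A$-marginal. This proves the case $n=1$.

For general $n$, use a channel to split $n\rho$ into $\rho\oplus\dots\oplus\rho$. Convert the summands one at a time, reusing $\zeta$. Then merge the $n$ copies of $\sigma$ by a channel. ∎

### Proof of Theorem 3

**(c) ⇒ (b).** This follows from concavity and additivity of $S(A|B)$.

**(b) ⇒ (a).** Dilate $\Phi$ to an isometry $B\to B'\otimes(\mathbb C^2)^{\otimes m}$, which leaves $C$ unchanged. Average over conjugation by the Pauli operators of the $m$ qubits. By quasi-concavity, this does not decrease $C$. The result is $\Phi\rho\otimes(\mathbf 1/2)^{\otimes m}$, on which $C$ equals $C(\Phi\rho)$.

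**(a) ⇒ (c).** Restrict $A$ to the support of $\omega$. If $\dim A=1$, any two states are related by a channel, so $C$ is constant. Assume $\dim A\ge2$, and let $\rho_A=\sigma_A=\omega$.

Suppose first that $S(A|B)_\rho<S(A|B)_\sigma$. Proposition 7(b) and Lemma 8 provide $\zeta$. Choose $m$ with $m\omega\ge\zeta_A$. Put $\zeta'=\zeta\oplus(m\omega-\zeta_A)$, where the last summand has a one-dimensional conditioning system. Then $\zeta'_A=m\omega$.

Every operator in the chain from $n\rho\oplus\zeta'$ to $n\sigma\oplus\zeta'$ has $A$-marginal $(n+m)\omega$. Therefore
$$C\Big(\frac{n\rho\oplus\zeta'}{n+m}\Big)\le C\Big(\frac{n\sigma\oplus\zeta'}{n+m}\Big).$$
The Hilbert spaces on the two sides do not depend on $n$. Letting $n\to\infty$ gives $C(\rho)=C(\rho\oplus0)\le C(\sigma\oplus0)=C(\sigma)$.

Suppose next that $S(A|B)_\rho=S(A|B)_\sigma$. Let $\psi$ be a purification of $\omega$, and regard $\omega$ itself as a state with trivial conditioning system. Their conditional entropies are $-S(\omega)<0$ and $S(\omega)>0$. So the first case applies to $(1-t)\rho\oplus t\psi$ and $(1-t)\sigma\oplus t\omega$. Letting $t\to0$ gives $C(\rho)\le C(\sigma)$, and equality follows by symmetry.

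Thus $C=\phi(S(A|B))$ with $\phi$ nondecreasing. On the segment $(1-t)\psi\oplus t\omega$, the conditional entropy is $(2t-1)S(\omega)$, which covers its whole range. So $\phi$ is continuous, and it is concave if $C$ is. Conversely, a concave nondecreasing function of a concave function is concave. ∎

**Remarks.**

1. For a quasi-concave difference $C=F(A|B)$, the ancilla condition in (b) is automatic. Adjoining a maximally mixed qubit mixes two isometric copies of $\rho$, so it does not decrease $C$. The same inequality for the $AE$-marginal of a purification of $\rho$, whose two spectra are interchanged, gives the reverse bound. For general $C$ the condition is needed, as $C=S(\rho_{AB})$ shows.

2. Continuity is needed when $\omega$ is mixed. Let $C=1$ if $\operatorname{rank}\rho=\operatorname{rank}\omega\cdot\operatorname{rank}\rho_B$, and $C=0$ otherwise. The rank condition means that $\rho\ge\eta\,\omega\otimes\rho_B$ for some $\eta>0$, so $C$ obeys data processing. Yet $C=1$ on states arbitrarily close to $\psi$, while $C(\frac12\psi\oplus\frac12\omega)=0$.

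### Proof of Corollary 4

Adjoining an independent local system is reversible by a local channel, so it changes neither $M$ nor $I$. Given $\rho_{AB}$ and $\sigma_{A'B'}$, we may therefore replace them by $\rho_{AB}\otimes\sigma_{A'}$ and $\rho_A\otimes\sigma_{A'B'}$. These have the same marginal $\omega=\rho_A\otimes\sigma_{A'}$ on $AA'$. On extensions of $\omega$, the mutual information is $S(\omega)$ minus the conditional entropy. Theorem 3, applied to $-M$, shows that $I_\rho\le I_\sigma$ implies $M(\rho)\le M(\sigma)$. ∎

### Proof of Theorem 5

**Necessity.** It suffices to show that (1) implies $\rho\preceq\sigma$.

Let $o$ be a pure product state. Call an operator $\nu$ *neutral* if its two spectra coincide. In that case
$$\nu\sim P_{|0\rangle}\otimes\nu_B\sim(\operatorname{Tr}\nu)\,o .$$

We first show that every state satisfies
$$2\rho\sim\rho^{\otimes2}\oplus o.\tag{7}$$
Put $p=[\rho]$ and $q=[\rho_B]$. Split $2\rho$ into $\rho\oplus\rho$. To the conditioning systems of the two summands, adjoin independent states with spectra $p$ and $q$ respectively. These moves are reversible. The two spectra of the result are $p^2+pq$ and $pq+q^2$. They are also the two spectra of $\rho^{\otimes2}\oplus\nu$, where $\nu$ is a neutral state with spectrum $pq$. This proves (7).

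Moreover,
$$\chi(\rho^{\otimes2})-2\chi(\rho)=(p-q)(p+q-2[1])\in J^2 .$$
Assume (1). By Proposition 7, $\chi(\sigma)-\chi(\rho)\in K$, and hence $\chi(\sigma^{\otimes2})-\chi(\rho^{\otimes2})\in K$. After embedding the first factors in a common space of dimension at least 2, Lemma 8 gives $\zeta$ with $n\rho^{\otimes2}\oplus\zeta\preceq n\sigma^{\otimes2}\oplus\zeta$ for all $n$.

Let $\zeta^\flat$ be the $AE$-marginal of a purification of $\zeta$. Its two spectra are those of $\zeta$, interchanged. For an integer $n>2\operatorname{Tr}\zeta$, the operator
$$\nu_n=\zeta\oplus\zeta^\flat\oplus(n-2\operatorname{Tr}\zeta)\,o$$
is neutral and has trace $n$. By (7),
$$2n\rho\ \sim\ n\rho^{\otimes2}\oplus\nu_n\ \preceq\ n\sigma^{\otimes2}\oplus\nu_n\ \sim\ 2n\sigma .$$
Dividing by $2n$ gives $\rho\preceq\sigma$.

**Sufficiency.** We must show that (1) holds when $\sigma=\Phi\rho$. By [1], we may assume that the two conditional entropies are equal. The Stinespring dilation is then a state on $AB'E$ with $I(A:E|B')=0$.

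By Hayden, Jozsa, Petz and Winter [15], such a state has the form $\bigoplus_jt_j\,\alpha^j_{AL_j}\otimes\beta^j_{N_jE}$. Here $B'=\bigoplus_jL_j\otimes N_j$, the $t_j$ are probabilities, and $\alpha^j,\beta^j$ are states. Thus
$$\chi(\sigma)-\chi(\rho)=\sum_j[t_j]\big([\alpha^j]-[\alpha^j_{L_j}]\big)\big([\beta^j_{N_j}]-[\beta^j]\big)\in J^2 ,$$
and so $\delta(A|B)_\sigma=\delta(A|B)_\rho$.

**The last assertion.** The convex hulls of the sets $\{C(\rho):S(A|B)_\rho=s\}$ are intervals ordered by $s$, with disjoint interiors. All but countably many of them are single points. ∎

**Remark.** Exceptional levels do occur. Let $C=1$ if $S(A|B)>0$ or $\delta(A|B)=0$, and $C=0$ otherwise. Since $\delta(A|B)=0$ implies $S(A|B)=0$, Theorem 5 shows that $C$ obeys data processing. Let $\Omega$ be a Bell state, and choose $t$ with $t\log3=1-t$. The state $t(\mathbf 1_3/3)\oplus(1-t)\Omega$, whose first summand has trivial conditioning system, has $S(A|B)=0$. Its invariant is $(1-t)\otimes1-t\otimes\log3$, which is nonzero because $\log 3$ is irrational. So $C$ separates it from $o$.

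## 5. Proof of Theorem 6

Normalise $F$ to vanish on pure states, and write tensor products of spectra multiplicatively.

Any two probability vectors $p,q$ are the two spectra of some state $\rho$. Indeed, take $A=A_1A_2$, a state with spectrum $p$ on $A_1$, and a pure state with Schmidt spectrum $q$ on $A_2B$. Adjoining a state with spectrum $r$ to $B$ gives a mixture of isometric copies of $\rho$. So the hypothesis gives $F(pr)-F(qr)\ge F(p)-F(q)-\varepsilon$. Interchanging $p$ and $q$, we obtain
$$|F(pr)-F(qr)-F(p)+F(q)|\le\varepsilon.\tag{8}$$

We now regularise, following Hyers [16]. Taking $q=(1)$ in (8) shows that $F$ is additive up to $\varepsilon$. By Fekete's lemma, $F^\infty(p)=\lim_nF(p^n)/n$ exists and is finite. Sum (8) over $r=p^jq^{n-1-j}$ for $0\le j<n$, divide by $n$, and let $n\to\infty$. This gives
$$\big|(F-F^\infty)(p)-(F-F^\infty)(q)\big|\le\varepsilon.\tag{9}$$

The state $\big((\rho+U\rho U)/2\big)^{\otimes n}$ is a mixture of states with the same two spectra as $\rho^{\otimes n}$. Apply the hypothesis, divide by $n$, and let $n\to\infty$. It follows that $F^\infty$ satisfies (M) in all dimensions. By Theorem 2, $F^\infty=aS$ with $a\ge0$. By (9), the range of $F-aS$ lies in a closed interval of length $\varepsilon$. Take $b$ to be its midpoint.

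For optimality, let $F=\max(S,\varepsilon)$. Then $F(A|B)$ lies between $0$ and $S(A|B)$, and is within $\varepsilon$ of $S(A|B)$. We claim that $F(A|B)_\rho\le F(A|B)_\sigma+\varepsilon$ whenever $s=S(A|B)_\rho\le s'=S(A|B)_\sigma$. There are three cases:

- If $s\ge0$, then $F(A|B)_\rho\le s\le s'\le F(A|B)_\sigma+\varepsilon$.
- If $s'\le0$, then $F(A|B)_\rho\le s+\varepsilon\le s'+\varepsilon\le F(A|B)_\sigma+\varepsilon$.
- Otherwise $F(A|B)_\rho\le0\le F(A|B)_\sigma$.

Since $S(A|B)$ is concave, $F$ satisfies the hypothesis. Because $S$ is unbounded, a uniform approximation by $aS+b$ must have $a=1$. Finally, $F-S$ takes both the values $0$ and $\varepsilon$, so the error is at least $\varepsilon/2$. ∎
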